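\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\pt}{\partial_t}
\newcommand{\ptt}{\partial_{tt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[The Extensible Thermoelastic Beam]
{A Short Proof of the Attractor Theorem\\
for the Extensible Thermoelastic Beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

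\begin{document}

\begin{abstract}
Giorgi, Naso, Pata and Potomkin proved that the hinged thermoelastic beam
$$
\begin{cases}
\ptt u+\partial_{xxxx}u+\partial_{xx}\theta
-\big(\beta+\|\partial_x u\|_{L^2(0,1)}^2\big)\partial_{xx}u=f\\
\pt\theta-\partial_{xx}\theta-\partial_{xxt}u=g
\end{cases}
$$
has a connected global attractor of optimal regularity, for any
$\beta\in\R$ and any $f,g\in L^2(0,1)$.
We give an elementary proof of their theorem, in its full abstract form.
A time average yields a bounded absorbing set. One explicit quadratic form
on $\R^3$, applied to each Fourier mode, then shows that this set
is mapped into a ball of the strong phase space in unit time.
Changing two coefficients of the form, we also obtain the attractor
of the model with rotational inertia.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\beta\in\R$ and $f,g\in L^2(0,1)$. We study the equations
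\begin{equation}
\label{PROB}
\begin{cases}
\displaystyle
\ptt u+\partial_{xxxx}u+\partial_{xx}\theta
-\Big(\beta+\int_0^1|\partial_x u|^2\,\dd x\Big)\partial_{xx}u=f,\\
\pt\theta-\partial_{xx}\theta-\partial_{xxt}u=g,
\end{cases}
\end{equation}
for $x\in(0,1)$ and $t>0$, where $u$, $\pt u$, $\theta$ are prescribed
at $t=0$ and
\begin{equation}
\label{BC}
u=\partial_{xx}u=\theta=0\quad\text{at } x=0,1.
\end{equation}
Here $u$ is the deflection of a hinged beam of Woinowsky-Krieger
type~\cite{W} and $\theta$ is the thermal variable. The data $\beta$, $f$, $g$
stand for the axial force, the load and the heat source.
Heat conduction is the only damping in the system.

Our aim is a short proof of the main theorem of
Giorgi, Naso, Pata and Potomkin \cite[Theorem~4.1]{GNPP}:
an abstract version of \eqref{PROB}--\eqref{BC} has a connected global
attractor which, up to a translation, is bounded in the space of strong solutions.

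In \cite{GNPP}, the absorbing set comes from a superlinear differential
inequality and the Gronwall lemma with parameter of \cite{GPZ}.
The solution is then split in two parts as in \cite{GPV}.
One part decays, by a perturbed energy estimate combined with a
dissipation integral for $\pt u$ and a second Gronwall-type lemma.
The other is bounded by a further perturbed energy of higher order.
Bucci and Chueshov \cite{BUC}, who deal with a larger coupled system,
use instead the gradient structure, a compactness criterion of Khanmamedov
and a stabilizability inequality for differences of trajectories
(see also \cite{CL08,POT}). Regular attractors for related models
are constructed in \cite{DG,DX}.

The proof below needs none of these tools. It rests on two observations.
\begin{itemize}
\item[(i)] Once the sources are removed by a translation, the energy is
nonincreasing, hence bounded by its own time average.
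The temperature is square integrable on $(0,\infty)$, so the terms
containing it disappear from long averages, however fast their coefficients
grow with the initial data. This gives the absorbing set.
\item[(ii)] The Fourier modes interact only through the scalar
$\beta+\|\partial_xu\|^2$. Mode by mode, the nonlinearity is therefore
a bounded perturbation of a $3\times3$ linear system whose decay rate
grows with the frequency. The high modes are controlled by
a linear estimate, and the remaining ones are finitely many.
This gives compactness and optimal regularity together.
\end{itemize}
In fact we obtain slightly more than \cite{GNPP}, since our regular set
absorbs bounded sets in finite time.

Several ingredients are borrowed. The functional $\Phi$ of Section~3 is
the one used in \cite{GNPP}, and its thermal part is a multiplier
of the type introduced by Avalos and Lasiecka~\cite{AL}.
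Integrating a multiplier identity and using the monotonicity of the energy
is customary in stabilization theory \cite{KOM}.
The matrix $\bB$ of Section~2 appears in \cite{GNPP}, after \cite{CL02},
in the proof of backward uniqueness, and our quadratic form solves
the classical Lyapunov equation for $\bB$.
The growth of the decay rates reflects the analyticity of the linear
semigroup \cite{LR}, although that theorem is not used.
The modal structure of nonlocal beams has also been exploited in
isothermal models, to study energy transfer \cite{BBFG} and
finite-dimensional approximation \cite{FOG}.

We deal only with the attractor theorem and its rotational counterpart.
Other topics of \cite{GNPP}, such as time-dependent sources,
clamped ends and fractal dimension, are not discussed.

\subsection*{Plan of the paper}
Section~2 rewrites the abstract problem in Fourier coordinates.
Section~3 carries out step (i). The main theorem is stated in Section~4
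and proved, by step (ii), in Section~5.
Rotational inertia is added in Section~6.

\section{The Abstract Problem}

\subsection{Notation}
Throughout, $A$ is a strictly positive selfadjoint operator with compact inverse
on a separable real Hilbert space $(H,\la\cdot,\cdot\ra,\|\cdot\|)$,
and $B=A^{1/2}$. We fix an orthonormal basis $\{e_n\}$ with
$$Be_n=\mu_ne_n,\qquad 0<\mu_1\leq\mu_2\leq\cdots,$$
and write $w_n=\la w,e_n\ra$. For $r\in\R$, set
$$H^r=\cD(A^{r/4}),\qquad \|w\|_r^2=\sum_n\mu_n^rw_n^2,\qquad
\cH^r=H^{r+2}\times H^r\times H^r.$$
The phase space is $\cH=\cH^0$, and the embedding $\cH^2\subset\cH$ is compact.

\subsection{Formulation of the problem}
Given $\beta\in\R$ and $f,g\in H$, we consider
\begin{equation}
\label{BASE}
\begin{cases}
\ptt u+Au-B\theta+pBu=f,\\
\pt\theta+B\theta+B\pt u=g,
\end{cases}
\qquad p=\beta+\|u\|_1^2.
\end{equation}
Problem \eqref{PROB}--\eqref{BC} is the case where $B$ is the Dirichlet
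operator $-\partial_{xx}$ on $L^2(0,1)$.
A (weak) solution is a continuous $\cH$-valued function $z=(u,\pt u,\theta)$
that satisfies \eqref{BASE} when tested with each $e_n$.

Put
$$\theta_g=B^{-1}g,\qquad z_g=(0,0,\theta_g),\qquad k=B^{-1}(f+g),$$
and describe the state $z$ by the variables
$$\xi=(y,v,\omega)=(Bu-k,\ \pt u,\ \theta-\theta_g).$$
We denote by $|\xi_n|$ the Euclidean norm of $\xi_n=(y_n,v_n,\omega_n)^\top$,
and we let
$$\|\xi\|^2=\sum_n|\xi_n|^2,\qquad \|\xi\|_2^2=\sum_n\mu_n^2|\xi_n|^2.$$
The map $z\mapsto\xi$ is an affine isometry of $\cH$ onto $H\times H\times H$, and
\begin{equation}
\label{BACK}
\|z-z_g\|_{\cH^2}\leq\|\xi\|_2+\|f+g\|.
\end{equation}
In these variables \eqref{BASE} reads, for every $n$,
\begin{equation}
\label{MODE}
\ddt\xi_n+\mu_n\bB\,\xi_n=\begin{pmatrix}0\\ q_n\\ 0\end{pmatrix},
\qquad
\bB=\begin{pmatrix}0&-1&0\\ 1&0&-1\\ 0&1&1\end{pmatrix},
\end{equation}
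where
$$q_n=-p\mu_nu_n=-p(y_n+k_n).$$
By the \emph{energy} we mean the quantity
$$\cE=\|\xi\|^2+\tfrac12p^2.$$
A subset of $\cH$ is bounded exactly when $\cE$ is bounded on it.
Well-posedness is standard, and we include the argument for completeness.

\begin{proposition}
\label{EU}
Problem \eqref{BASE} generates a semigroup $S(t)$ on $\cH$, with
$(t,z)\mapsto S(t)z$ continuous. Every solution satisfies
\begin{equation}
\label{EN}
\cE(t)+2\int_0^t\|\omega(\tau)\|_1^2\,\dd\tau=\cE(0),\qquad t\geq0.
\end{equation}
\end{proposition}

\begin{proof}
Since $\bB\xi_n\cdot\xi_n=\omega_n^2\geq0$, the matrices $\ee^{-t\mu_n\bB}$
define a strongly continuous contraction semigroup on $H\times H\times H$.
By \eqref{MODE}, weak solutions are the mild solutions for the
nonlinearity $\xi\mapsto(0,-p(y+k),0)$, which is Lipschitz on bounded sets
because $p=\beta+\|y+k\|_{-1}^2$. The contraction principle
(see \cite[\S6.1]{PAZ}) gives a unique maximal solution, which depends
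continuously on the data and is global if it stays bounded. Next, \eqref{MODE} yields
$$\ddt|\xi_n|^2+2\mu_n\omega_n^2=-2p\mu_nu_nv_n.$$
Integrate in time and sum over $n$, by monotone convergence on the left
and dominated convergence on the right. As $\ddt p=2\la Bu,v\ra$,
we get \eqref{EN}. In particular, solutions stay bounded.
\end{proof}

\section{The Absorbing Set}

\noindent
We now show that the energy eventually falls below
$$R_0=\beta^2+\|k\|^2+2.$$

\begin{theorem}
\label{ABS}
For every $R\geq0$ there is $t_R>0$ such that $\cE(0)\leq R$ implies
$\cE(t)\leq R_0$ for all $t\geq t_R$.
\end{theorem}

\begin{proof}
We write $C_R$ for positive constants depending only on $R$, $\beta$, $\mu_1$
and $\|k\|$. By \eqref{EN}, the quantities $\|\xi\|$, $|p|$, $\|u\|$
are bounded by $C_R$ at all times, and so is the modulus of
$$\Phi=\la v,u+2B^{-1}\omega\ra.$$
The equations give $\pt v=B(\omega-y-pu)$ and
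$\pt(u+2B^{-1}\omega)=-v-2\omega$. Hence
$$\ddt\Phi=\la\omega-y-pu,Bu+2\omega\ra-\la v,v+2\omega\ra.$$
(This holds for each mode, and the integrated identities can be summed by
dominated convergence.) Using $Bu=y+k$ and $\la u,Bu\ra=p-\beta$, we find
\begin{equation}
\label{PHI}
\ddt\Phi+\|\xi\|^2+p^2
=\beta p-\la y,k\ra+\la\omega,3\omega+k-y-2v-2pu\ra.
\end{equation}
The first two terms on the right add up to at most
$\frac12(\beta^2+p^2+\|y\|^2+\|k\|^2)$.
The last one is at most $C_R\|\omega\|_1\leq\frac12+C_R\|\omega\|_1^2$. Thus
$$2\ddt\Phi+\cE\leq R_0-1+C_R\|\omega\|_1^2.$$
By \eqref{EN}, $\cE$ is nonincreasing and
$\int_0^\infty\|\omega\|_1^2\,\dd\tau\leq R/2$. Therefore
$$t\,\cE(t)\leq\int_0^t\cE(\tau)\,\dd\tau\leq(R_0-1)t+C_R,$$
and we take $t_R$ equal to this last constant $C_R$.
\end{proof}

\section{The Global Attractor}

\noindent
A set $\cK$ is called \emph{attracting} if
$\operatorname{dist}(S(t)z,\cK)\to0$ as $t\to\infty$, uniformly for $z$
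in bounded sets. The \emph{global attractor} is a compact attracting set $\fA$
with $S(t)\fA=\fA$ for all $t\geq0$; there is at most one.
The following is \cite[Theorem~4.1]{GNPP}.

\begin{theorem}
\label{MAIN}
For all $\beta\in\R$ and $f,g\in H$, the semigroup $S(t)$ has a connected
global attractor $\fA$ in $\cH$, and $\fA=z_g+\fA_0$ with $\fA_0$ bounded in $\cH^2$.
\end{theorem}

The proof also bounds each high mode on the attractor by the same mode
of the sources.

\begin{corollary}
\label{COR}
At every point of $\fA$ we have $|\xi_n|\leq3|k_n|$ whenever $\mu_n^2\geq328R_0$.
Consequently, $\fA_0$ is bounded in $\cH^{r+2}$ if $f+g\in H^r$ with $r\geq0$,
and it lies in a finite-dimensional subspace if $f+g$ is a finite linear
combination of the $e_n$.
\end{corollary}

From the general theory we need only the basic existence criterion
(see \cite{BV,HAL,TEM}), with which the proof in \cite{GNPP} also ends.

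\begin{proposition}
\label{GEN}
If a jointly continuous semigroup on a Banach space has a compact
attracting set $\cK$, then it has a global attractor, which is connected
and contained in $\cK$.
\end{proposition}

\section{Proofs of the Results}

\subsection{A single mode}
The next estimate uses nothing about $p$ except its boundedness.

\begin{lemma}
\label{KEY}
If $\cE(0)\leq R_0$ and $\mu_n^2\geq328R_0$, then
$$|\xi_n(t)|^2\leq9\,\ee^{-\mu_nt/18}|\xi_n(0)|^2+9k_n^2,\qquad t\geq0.$$
\end{lemma}

\begin{proof}
We drop the index $n$. Consider the symmetric matrix
$$
\bP=\begin{pmatrix}5&1&-1\\ 1&6&2\\ -1&2&3\end{pmatrix},
\qquad\text{for which}\qquad
\bP\bB=\begin{pmatrix}1&-6&-2\\ 6&1&-4\\ 2&4&1\end{pmatrix}
$$
is the identity plus a skew-symmetric matrix. The form
$$\Lambda=\bP\xi\cdot\xi=|\xi|^2+2y^2+(y+v)^2+(y-\omega)^2+(2v+\omega)^2$$
satisfies $|\xi|^2\leq\Lambda\leq9|\xi|^2$, since the absolute row sums
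of $\bP$ do not exceed $9$. By \eqref{MODE},
$$\ddt\Lambda+2\mu|\xi|^2=2q(y+6v+2\omega)
\leq2\sqrt{41}\,|q||\xi|\leq\mu|\xi|^2+\frac{41}{\mu}\,q^2.$$
From \eqref{EN} we have $p^2\leq2R_0$, so that
$$\frac{41}{\mu}\,q^2\leq\frac{164R_0}{\mu}\big(y^2+k^2\big)
\leq\frac\mu2\big(|\xi|^2+k^2\big).$$
It follows that
$$\ddt\Lambda+\frac{\mu}{18}\Lambda\leq\frac\mu2k^2,$$
whence $\Lambda(t)\leq\ee^{-\mu t/18}\Lambda(0)+9k^2$.
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}
Let $\cE(0)\leq R_0$. The modes with $\mu_n^2<328R_0$ contribute at most
$328R_0^2$ to $\|\xi(1)\|_2^2$, because $\|\xi(1)\|^2\leq R_0$.
For the others we use Lemma~\ref{KEY} and the bound
$\mu^2\ee^{-\mu/18}\leq18^2$. Since $\sum_n\mu_n^2k_n^2=\|f+g\|^2$, we obtain
$$\|\xi(1)\|_2^2\leq328R_0^2+9\cdot18^2R_0+9\|f+g\|^2.$$
By Theorem~\ref{ABS} and the semigroup property, the same bound holds for
$\|\xi(t)\|_2^2$ whenever $\cE(0)\leq R$ and $t\geq t_R+1$.
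In view of \eqref{BACK}, there is a closed ball $\cK_0$ of $\cH^2$ such that
$z_g+\cK_0$ absorbs every bounded subset of $\cH$. This set is compact in $\cH$,
and Proposition~\ref{GEN} gives the theorem. \qed

\subsection{Proof of Corollary \ref{COR}}
For every $t$, each point of $\fA$ is the value at time $t$ of a solution
starting on $\fA$. Hence $\cE\leq R_0$ on $\fA$ by Theorem~\ref{ABS},
and letting $t\to\infty$ in Lemma~\ref{KEY} gives $|\xi_n|\leq3|k_n|$.
The other claims follow, as only finitely many modes are left out. \qed

\section{A More General Model}

\noindent
Let $\gamma>0$ and $M=1+\gamma B$. With rotational inertia, the system becomes
\begin{equation}
\label{ROT}
\begin{cases}
M\ptt u+Au-B\theta+pBu=f,\\
\pt\theta+B\theta+B\pt u=g.
\end{cases}
\end{equation}
The role of $\cH^r$ is taken by $\cV^r=H^{r+2}\times H^{r+1}\times H^r$, normed by
$$\|(u,v,\theta)\|_{\cV^r}^2=\|u\|_{r+2}^2+\|M^{1/2}v\|_r^2+\|\theta\|_r^2.$$
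The decay rates of the modes are now bounded, but the effect of the
nonlinearity becomes small at high frequency. Thus the same argument
proves the attractor statement of \cite[Section~6]{GNPP}.

\begin{theorem}
\label{MAINROT}
For all $\beta\in\R$ and $f,g\in H$, system \eqref{ROT} generates a semigroup
on $\cV=\cV^0$ with a connected global attractor $z_g+\fA_0^\gamma$.
The set $\fA_0^\gamma$ is bounded in $\cV^2$, uniformly for bounded $\gamma$.
\end{theorem}

\begin{proof}
Set $m_n=1+\gamma\mu_n$, redefine
$$|\xi_n|^2=y_n^2+m_nv_n^2+\omega_n^2,$$
and change $\|\xi\|$, $\|\xi\|_2$ and $\cE$ accordingly.
Then \eqref{BACK} holds with $\cV^2$ for $\cH^2$.
Without the index $n$, equation \eqref{MODE} turns into
$$
\ddt\xi+\mu\bB_m\xi=\begin{pmatrix}0\\ q/m\\ 0\end{pmatrix},
\qquad
\bB_m=\begin{pmatrix}0&-1&0\\ 1/m&0&-1/m\\ 0&1&1\end{pmatrix}.
$$

\smallskip\noindent
\emph{The absorbing set.}
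The weight in the new inner product cancels the factors $1/m$,
so Proposition~\ref{EU} holds on $\cV$ with the same proof.
In Theorem~\ref{ABS}, take $\Phi=\la Mv,u+2B^{-1}\omega\ra$.
Then \eqref{PHI} holds in integrated form, with $2Mv$ instead of $2v$ in the last term.
Here the pairings are controlled by
$$|\la Mv,w\ra|\leq\sum_nm_n|v_nw_n|\leq(\mu_1^{-1}+\gamma)^{1/2}\|\xi\|\|w\|_1.$$
Together with \eqref{EN}, this justifies the summation over the modes.
It also shows that $|\Phi|\leq C_R$ and that the last term of \eqref{PHI} is still
at most $C_R\|\omega\|_1$, where $C_R$ may now depend on $\gamma$.
So Theorem~\ref{ABS} holds with the same $R_0$.

\smallskip\noindent
\emph{A single mode.}
Let $\cE(0)\leq R_0$ and $\Lambda=\bP_m\xi\cdot\xi$, where
$$
\bP_m=\begin{pmatrix}5&1&-\frac1m\\[2pt] 1&5m+1&2\\[2pt] -\frac1m&2&3\end{pmatrix},
\qquad
\bP_m\bB_m=\begin{pmatrix}
\frac1m&-5-\frac1m&-\frac2m\\[2pt]
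5+\frac1m&1&-3-\frac1m\\[2pt]
\frac2m&3+\frac1m&3-\frac2m
\end{pmatrix}.
$$
Since $m\geq1$, we have $\bP_m\bB_m\xi\cdot\xi\geq|\xi|^2/m$, and
Young's inequality gives
$$|\xi|^2\leq3y^2+(5m-4)v^2+\omega^2\leq\Lambda
\leq7y^2+(5m+4)v^2+6\omega^2\leq9|\xi|^2.$$
Moreover, $|y+(5m+1)v+2\omega|\leq\sqrt{41m}\,|\xi|$. Hence
$$\ddt\Lambda+\frac{2\mu}{m}|\xi|^2
\leq\frac{2q}{m}\big(y+(5m+1)v+2\omega\big)
\leq\frac\mu m|\xi|^2+\frac{41}{\mu}\,q^2.$$
Let $\mu_*$ be the positive root of $\mu_*^2=328R_0(1+\gamma\mu_*)$.
For $\mu\geq\mu_*$ the last term is at most $\frac{\mu}{2m}(|\xi|^2+k^2)$, and so
$$\ddt\Lambda+\frac{\mu}{18m}\Lambda\leq\frac{\mu}{2m}k^2.$$
As $\mu_n/m_n$ is nondecreasing in $n$, setting $\varkappa=\mu_1/(18m_1)$ we get
\begin{equation}
\label{KEYROT}
|\xi_n(t)|^2\leq9\,\ee^{-\varkappa t}|\xi_n(0)|^2+9k_n^2
\qquad\text{if }\mu_n\geq\mu_*.
\end{equation}

\smallskip\noindent
\emph{Conclusion.}
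Let $\cK$ be the closed set of all $z\in\cV$ such that
$$\|\xi\|^2\leq R_0\qquad\text{and}\qquad
|\xi_n|\leq3|k_n|\ \text{ whenever }\mu_n\geq\mu_*.$$
On $\cK$ we have $\|\xi\|_2^2\leq\mu_*^2R_0+9\|f+g\|^2$.
Thus $\cK-z_g$ is bounded in $\cV^2$, uniformly for bounded $\gamma$,
and $\cK$ is compact in $\cV$.
Given a solution with $\cE(0)\leq R_0$, project each $\xi_n(t)$
with $\mu_n\geq\mu_*$ onto the ball $\{|\xi_n|\leq3|k_n|\}$, and leave the other
modes unchanged. This produces a point of $\cK$, and by \eqref{KEYROT}
the $n$-th mode is moved by at most $3\ee^{-\varkappa t/2}|\xi_n(0)|$. Therefore
$$\operatorname{dist}_{\cV}(z(t),\cK)\leq3\sqrt{R_0}\,\ee^{-\varkappa t/2}.$$
Since $\{\cE\leq R_0\}$ is absorbing, $\cK$ attracts all bounded sets
at an exponential rate, and Proposition~\ref{GEN} applies.
\end{proof}

\end{document}
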